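\documentclass[12pt]{amsart}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bn}{{\bf n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Riesz means of mixed Steklov problems via a matrix trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two-term lower bounds of Hassannezhad and Laptev for the Riesz means of sloshing eigenvalues. The only spectral input is the min--max principle, applied to the trace of a finite matrix. In the plane the trial functions are finitely many damped cosines, and the resulting bound is stronger than the original one: its second coefficient is larger by $1/2$, which makes it sharp for vertical walls. We also give a direct proof of their upper bound for the Steklov--Dirichlet problem, without the John condition.
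\end{abstract}

\section{Introduction}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain with
\begin{equation}\label{hyp}
\partial\Omega=\cF\cup\cB,\qquad \cF\subset\{x_n=0\},\qquad \cB\subset\{x_n<0\}.
\end{equation}
We write $x=(x',x_n)$ and view the free surface $\cF$ also as a subset of $\R^{n-1}$, of volume $|\cF|>0$. The outward unit normal is denoted by $\bn$. The Steklov--Neumann, or sloshing, problem
\begin{equation}\label{slosh}
\Delta f=0\ \text{ in }\Omega,\qquad \partial_\bn f=0\ \text{ on }\cB,\qquad \partial_{x_n}f=\nu f\ \text{ on }\cF
\end{equation}
has eigenvalues $0=\nu_1\le\nu_2\le\cdots\to\infty$. Imposing $f=0$ on $\cB$ instead gives the Steklov--Dirichlet problem, with eigenvalues $0<\eta_1\le\eta_2\le\cdots\to\infty$; see \cite{BKPS}. These are the spectra of two Dirichlet--to--Neumann maps $\cD_N$ and $\cD_D$ on $L^2(\cF)$, whose Riesz means are
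\[
R_\gamma(z,\cD_N)=\sum_j(z-\nu_j)_+^\gamma,\qquad R_\gamma(z,\cD_D)=\sum_j(z-\eta_j)_+^\gamma .
\]
Both grow like $C_{n,\gamma}|\cF|z^{n+\gamma-1}$, where
\[
C_{n,\gamma}=\frac{\omega_{n-1}}{(2\pi)^{n-1}}\,\frac{\Gamma(\gamma+1)\Gamma(n)}{\Gamma(n+\gamma)}
\]
and $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$.

Orders $\gamma>1$ are reached by the usual Riesz iteration. Put $I_1g=g$ and
\[
I_\gamma g(z)=\gamma(\gamma-1)\int_0^z(z-t)^{\gamma-2}g(t)\,dt,\qquad\gamma>1.
\]
This operator preserves inequalities, and Euler's beta integral gives
\begin{equation}\label{iter}
I_\gamma R_1=R_\gamma,\qquad I_\gamma(t^p)=\frac{\Gamma(\gamma+1)\Gamma(p+1)}{\Gamma(\gamma+p)}\,z^{p+\gamma-1}\quad(p\ge0).
\end{equation}
Each bound below is the image under $I_\gamma$ of its case $\gamma=1$, so only that case needs a proof.

For the Laplacian, bounds with the semiclassical constant go back to Berezin \cite{Ber}, Li and Yau \cite{LY}, Kr\"oger \cite{Kr} and Laptev \cite{Lap}. For mixed Steklov problems they were obtained by Hassannezhad and Laptev \cite{HL}. Our aim is to simplify the proof of their main theorem, both in its planar form \cite[Theorem 1.1]{HL} and in its general form \cite[Theorem 2.3]{HL}.

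\subsection{Steklov--Neumann eigenvalue problem}
We begin with the planar bound.

\begin{thm}\label{plane}
Let $\tilde\Omega\subset\R^2$ satisfy \eqref{hyp}, with $\partial\tilde\Omega=\cF\cup\tilde\cB$ and $\cF$ connected. Suppose that $\tilde\cB$ leaves the endpoints of $\cF$ along two line segments, which make interior angles $\alpha,\beta\in(0,\pi)$ with $\cF$ and descend to depth $\delta>0$, and that the part of $\tilde\Omega$ above this depth lies between them. Let $\tilde\cB_c$ be the rest of $\tilde\cB$, and put
\[
\kappa=\cot\alpha+\cot\beta,\qquad K=\frac1{2\delta}+\frac{(|\tilde\cB_c|+|\kappa|\delta)^2}{8\delta^3}.
\]
Then for every domain $\Omega\subset\tilde\Omega$ with free surface $\cF$, and all $\gamma\ge1$ and $z>0$,
\begin{equation}\label{planeineq}
R_\gamma(z,\cD_N)\ge C_{2,\gamma}|\cF|z^{\gamma+1}+\Big(\frac12+\frac{\kappa}{2\pi}\Big)z^\gamma-\gamma Kz^{\gamma-1}.
\end{equation}
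\end{thm}

The setting is that of \cite[Theorem 1.1]{HL}, with $\delta$ measured vertically as in the proof given there. That theorem asserts \eqref{planeineq} without the summand $\frac12$, and with a remainder $O(z^{\gamma-1})$ depending only on $z,\gamma,\delta,\alpha,\beta$ and $|\tilde\cB_c|$. It is therefore contained in Theorem~\ref{plane}.

\begin{rem}
For angles below $\pi/2$, and for vertical walls, the coefficient of $z^\gamma$ in the asymptotic expansion of $R_\gamma(z,\cD_N)$ is $\frac\pi8(\frac1\alpha+\frac1\beta)$. Ferrulli and Lagac\'e \cite[Appendix]{HL} deduced this from the work of Levitin, Parnovski, Polterovich and Sher \cite{LPPS}. The coefficient in \eqref{planeineq} has the same value and the same first derivatives at $\alpha=\beta=\pi/2$. In particular, the summand $\frac12$ cannot be increased.
\end{rem}

The general form, valid in every dimension, is the following.

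\begin{thm}[{\cite[Theorem 2.3]{HL}}]\label{main}
Let $\Omega\subset\R^n$ satisfy \eqref{hyp}. For all $\gamma\ge1$ and $z>0$,
\[
R_\gamma(z,\cD_N)\ge C_{n,\gamma}|\cF|z^{n+\gamma-1}+A_{n,\gamma}(z),
\]
where $A_{n,\gamma}=I_\gamma A_{n,1}$ and
\[
A_{n,1}(z)=-c_n\int_0^z\int_\cB\la\bn,e_n\ra e^{2rx_n}r^{n-1}\,ds\,dr,\qquad c_n=\frac{(n-1)\omega_{n-1}}{(2\pi)^{n-1}}.
\]
\end{thm}

The two bounds under the John condition, \cite[Theorem 1.3 and Proposition 2.8]{HL}, come out of the same computations.

\begin{cor}\label{john}
If $\Omega\subset\cF\times(-h,0)$, then for all $z>0$
\[
R_1(z,\cD_N)\ge C_{n,1}|\cF|z^n+c_n|\cF|\int_0^zr^{n-1}e^{-2hr}\,dr .
\]
If moreover $n=2$ and $\cF$ is connected, then $R_\gamma(z,\cD_N)\ge C_{2,\gamma}|\cF|z^{\gamma+1}+\frac12z^\gamma$ for all $\gamma\ge1$.
\end{cor}

In \cite{HL}, Theorem~\ref{main} is derived from the averaged variational principle \cite{HS14,EHIS}, Green's formula and Plancherel's theorem. The planar bound then requires domain monotonicity and estimates of the boundary integral, split according to the sign of $\la\bn,e_n\ra$. Vertical walls need a further argument by separation of variables.

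Here everything follows from one inequality for the trace of a Hermitian matrix (Lemma~\ref{trace}). No eigenfunctions and no Fourier transform are involved. The main saving is in the plane, where we bypass Theorem~\ref{main} altogether. The functions $\cos(rx)e^{ry}$ with $r\in\frac{\pi}{|\cF|}\Z_{\ge0}$ are orthogonal on $\cF$, so there is nothing to average. The length of their gradient depends only on $y$, so the shape of the walls enters only through the width of $\Omega$ at each depth.

The ingredients have clear antecedents. Lemma~\ref{trace} is a variant of the Rayleigh--Ritz--Ky Fan inequality \cite{Fan}, and it could also be deduced from the averaged variational principle. The plane waves in our proof of Theorem~\ref{main} are those of \cite{HL}. They appear earlier in \cite{BKPS}, as does the integral in \eqref{E}. Taking trial functions from a larger homogeneous space is an idea of Strichartz \cite{Str}. Harrell and Stubbe \cite{HS16} used the Neumann cosines of an interval to gain a second term for the Neumann Laplacian.

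\subsection{Steklov--Dirichlet eigenvalue problem}
For completeness we also treat the companion upper bound.

\begin{thm}\label{dir}
Let $\Omega\subset\R^n$ satisfy \eqref{hyp}. For all $\gamma\ge1$ and $z>0$,
\[
R_\gamma(z,\cD_D)\le C_{n,\gamma}|\cF|z^{n+\gamma-1}.
\]
\end{thm}

Under the John condition this is \cite[Theorem 1.5]{HL}. It is proved there by combining domain monotonicity, separation of variables, a comparison of two fractional Laplacians \cite{MN}, and a bound from \cite{Lap}. We instead extend the eigenfunctions by zero to a half-space and follow the argument of \cite{Ber,LY,Lap}. The underlying link between the half-space Steklov problem and $\sqrt{-\Delta}$ is well known; see \cite{BK}.

Section~\ref{sec2} contains the proofs for the sloshing problem, and Section~\ref{sec3} the proof of Theorem~\ref{dir}.

\section{Sloshing eigenvalue problem}\label{sec2}
In this section $R_1(z)=R_1(z,\cD_N)$ and functions are complex valued. The only fact we use about \eqref{slosh} is the min--max principle (see \cite[Section 1.1]{BKPS}):
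\begin{equation}\label{minmax}
\nu_j=\inf_{\substack{V\subset H^1(\Omega)\\ \dim V=j}}\ \sup_{0\ne u\in V}\frac{\int_\Omega|\nabla u|^2}{\int_\cF|u|^2}.
\end{equation}

\begin{lem}\label{trace}
Let $\cF\subset Q\subset\{x_n=0\}$ with $Q$ measurable, and let $u_1,\dots,u_m$ be smooth functions on $\R^n$ that are orthonormal in $L^2(Q)$. Then for every $z>0$
\[
R_1(z)\ge\sum_{k=1}^mq(u_k),\qquad\text{where}\quad q(u)=z\int_\cF|u|^2-\int_\Omega|\nabla u|^2 .
\]
\end{lem}

\begin{proof}
Let $\mu_1\ge\dots\ge\mu_m$ be the eigenvalues of the matrix of the Hermitian form $q$ in the basis $u_1,\dots,u_m$. Its trace is $\sum q(u_k)=\sum\mu_j$, so it suffices to show that $\mu_j\le z-\nu_j$ whenever $\mu_j>0$. On the span of the first $j$ eigenvectors,
\[
q(u)\ge\mu_j\int_Q|u|^2\ge\mu_j\int_\cF|u|^2 .
\]
A nonzero $u$ in this span has $q(u)>0$, so $\int_\cF|u|^2>0$, and its Rayleigh quotient is at most $z-\mu_j$. By \eqref{minmax}, $\nu_j\le z-\mu_j$.
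\end{proof}

Let $w(t)$ be the $(n-1)$-volume of the section $\Omega\cap\{x_n=-t\}$. The energies of all our trial functions are multiples of
\begin{equation}\label{E}
E(r):=2r^2\int_\Omega e^{2rx_n}\,dx=2r^2\int_0^\infty w(t)e^{-2rt}\,dt .
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $Q\supset\cF$ be a cube of side $T$. The functions
\[
u_\xi(x)=T^{-\frac{n-1}2}e^{i\xi\cdot x'+|\xi|x_n},\qquad \xi\in\tfrac{2\pi}T\Z^{n-1},\quad|\xi|<z,
\]
are orthonormal in $L^2(Q)$, and $q(u_\xi)=T^{1-n}\big(z|\cF|-E(|\xi|)\big)$. Thus Lemma~\ref{trace} bounds $R_1(z)$ from below by a Riemann sum of a continuous function. Letting $T\to\infty$ and using polar coordinates, we get
\begin{equation}\label{general}
R_1(z)\ge\int_{|\xi|<z}\big(z|\cF|-E(|\xi|)\big)\frac{d\xi}{(2\pi)^{n-1}}
=C_{n,1}|\cF|z^n+c_n\int_0^z\big(r|\cF|-E(r)\big)r^{n-2}\,dr .
\end{equation}
The last term equals $A_{n,1}(z)$, because the divergence theorem gives
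\[
E(r)=r\int_\Omega\partial_{x_n}e^{2rx_n}\,dx=r|\cF|+r\int_\cB\la\bn,e_n\ra e^{2rx_n}\,ds.\qedhere
\]
\end{proof}

\subsection{Riesz means for planar domains}
We now write $(x,y)$ for points of $\R^2$ and let $\cF=[0,L]$. Here Lemma~\ref{trace} can be used with $Q=\cF$, and no limit is needed.

\begin{prop}\label{width}
Suppose that $w(t)\le L-\kappa t+Mt^3$ for all $t>0$, where $\kappa\in\R$ and $M\ge0$. Then for all $z>0$
\[
R_1(z)\ge\frac L{2\pi}z^2+\Big(\frac12+\frac\kappa{2\pi}\Big)z-\frac{\kappa_+}{2L}-\frac{ML}8 .
\]
\end{prop}

\begin{proof}
Put $r_k=\pi k/L$. The functions
\[
u_0=L^{-1/2},\qquad u_k=(2/L)^{1/2}\cos(r_kx)\,e^{r_ky}\quad(k\ge1)
\]
are orthonormal in $L^2(\cF)$, and $|\nabla u_k|^2=\frac2Lr_k^2e^{2r_ky}$. Hence $q(u_0)=z$, while for $k\ge1$ the hypothesis and \eqref{E} give
\[
q(u_k)=z-\frac{E(r_k)}L\ge z-\frac{\pi k}L+\frac\kappa{2L}-\frac{3ML}{4\pi^2k^2}.
\]
Write $Lz/\pi=N+\theta$, with $N$ an integer and $0\le\theta<1$. Apply Lemma~\ref{trace} to $u_0,\dots,u_N$. Since $\sum k^{-2}=\pi^2/6$,
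\begin{align*}
R_1(z)&\ge(N+1)\Big(z-\frac{\pi N}{2L}\Big)+\frac{\kappa N}{2L}-\frac{ML}8\\
&=\frac L{2\pi}z^2+\frac z2+\frac{\pi\theta(1-\theta)}{2L}+\frac{\kappa z}{2\pi}-\frac{\kappa\theta}{2L}-\frac{ML}8 .
\end{align*}
It remains to note that $\theta(1-\theta)\ge0$ and $\kappa\theta\le\kappa_+$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{plane}]
Let $b=|\tilde\cB_c|$ and $M=(b+|\kappa|\delta)/\delta^3$. For $t<\delta$ the section of $\Omega$ lies between the two segments, so $w(t)\le L-\kappa t$. For $t\ge\delta$ each point of the section lies vertically above a point of $\tilde\cB_c$, so $w(t)\le b\le Mt^3-|\kappa|t$. Thus Proposition~\ref{width} applies.

The lower ends of the segments are at distance $L-\kappa\delta$ and are joined by an arc of $\tilde\cB_c$. Therefore $\kappa\delta\le L\le b+|\kappa|\delta$, and so $\frac{\kappa_+}{2L}+\frac{ML}8\le K$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{john}]
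Here $w(t)\le|\cF|$ for $t<h$, and $w(t)=0$ for $t\ge h$. Hence $E(r)\le r|\cF|(1-e^{-2hr})$, and \eqref{general} gives the first bound. The second follows from Proposition~\ref{width} with $\kappa=M=0$.
\end{proof}

\begin{rem}
It is observed in \cite{HL} that the coefficient $\kappa/2\pi$ does not need $\cF$ to be connected, $\kappa$ being then the sum of the cotangents at all corners. This follows from \eqref{general}. Indeed, we still have $w(t)\le|\cF|-\kappa t+Mt^3$ for some $M$, so $r|\cF|-E(r)\ge\frac\kappa2-\frac{3M}{4r^2}$ and $A_{2,1}(z)\ge\frac\kappa{2\pi}z-O(1)$ as $z\to\infty$. We claim the additional $\frac12$ only for connected $\cF$.
\end{rem}

\section{Mixed Steklov--Dirichlet eigenvalue problem}\label{sec3}

\begin{proof}[\bf Proof of Theorem~\ref{dir}]
Choose eigenfunctions $\varphi_j$ that are orthonormal in $L^2(\cF)$, so that $\eta_j=\int_\Omega|\nabla\varphi_j|^2$. Since $\varphi_j$ has zero trace on $\cB$, its extension by zero belongs to $H^1(\{x_n<0\})$, and the trace of this extension vanishes outside $\cF$. Let $\hat\varphi_j(\xi,x_n)$ be its unitary Fourier transform in $x'$. For almost every $\xi$, the function $g=\hat\varphi_j(\xi,\cdot)$ belongs to $H^1(-\infty,0)$, and
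\[
\int_{-\infty}^0\big(|g'|^2+|\xi|^2|g|^2\big)\ge|\xi|\int_{-\infty}^0\big(|g|^2\big)'=|\xi|\,|g(0)|^2 .
\]
By Plancherel's theorem, $\eta_j\ge\int|\xi|\,|\hat\varphi_j(\xi,0)|^2\,d\xi$ and $\int|\hat\varphi_j(\xi,0)|^2\,d\xi=1$. Consequently
\[
(z-\eta_j)_+\le\int_{\R^{n-1}}(z-|\xi|)_+\,|\hat\varphi_j(\xi,0)|^2\,d\xi .
\]
Bessel's inequality in $L^2(\cF)$ gives $\sum_j|\hat\varphi_j(\xi,0)|^2\le(2\pi)^{1-n}|\cF|$. Summing over $j$, we obtain
\[
R_1(z,\cD_D)\le\frac{|\cF|}{(2\pi)^{n-1}}\int_{\R^{n-1}}(z-|\xi|)_+\,d\xi=C_{n,1}|\cF|z^n.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} R.~Ba\~nuelos and T.~Kulczycki, \emph{The Cauchy process and the Steklov problem}, J. Funct. Anal. \textbf{211} (2004), 355--423.

\bibitem{BKPS} R.~Ba\~nuelos, T.~Kulczycki, I.~Polterovich and B.~Siudeja, \emph{Eigenvalue inequalities for mixed Steklov problems}, Amer. Math. Soc. Transl. Ser.~2 \textbf{231} (2010), 19--34; arXiv:0909.5473.

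\bibitem{Ber} F.~A.~Berezin, \emph{Covariant and contravariant symbols of operators}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 1134--1167.

\bibitem{EHIS} A.~El Soufi, E.~M.~Harrell II, S.~Ilias and J.~Stubbe, \emph{On sums of eigenvalues of elliptic operators on manifolds}, J. Spectr. Theory \textbf{7} (2017), 985--1022; arXiv:1507.02632.

\bibitem{Fan} K.~Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations.~I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 652--655.

\bibitem{HS14} E.~M.~Harrell II and J.~Stubbe, \emph{On sums of graph eigenvalues}, Linear Algebra Appl. \textbf{455} (2014), 168--186.

\bibitem{HS16} E.~M.~Harrell II and J.~Stubbe, \emph{Two-term, asymptotically sharp estimates for eigenvalue means of the Laplacian}, J. Spectr. Theory \textbf{8} (2018), 1529--1550; arXiv:1607.02207.

\bibitem{HL} A.~Hassannezhad and A.~Laptev, \emph{Eigenvalue bounds of mixed Steklov problems}, with an appendix by F.~Ferrulli and J.~Lagac\'e, Commun. Contemp. Math. \textbf{22} (2020), 1950008; arXiv:1712.00753. Statement numbers refer to the arXiv version.

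\bibitem{Kr} P.~Kr\"oger, \emph{Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space}, J. Funct. Anal. \textbf{106} (1992), 353--357.

\bibitem{Lap} A.~Laptev, \emph{Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces}, J. Funct. Anal. \textbf{151} (1997), 531--545.

\bibitem{LPPS} M.~Levitin, L.~Parnovski, I.~Polterovich and D.~A.~Sher, \emph{Sloshing, Steklov and corners: asymptotics of sloshing eigenvalues}, J. Anal. Math. \textbf{146} (2022), 65--125.

\bibitem{LY} P.~Li and S.-T.~Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. \textbf{88} (1983), 309--318.

\bibitem{MN} R.~Musina and A.~I.~Nazarov, \emph{On fractional Laplacians}, Comm. Partial Differential Equations \textbf{39} (2014), 1780--1790.

\bibitem{Str} R.~S.~Strichartz, \emph{Estimates for sums of eigenvalues for domains in homogeneous spaces}, J. Funct. Anal. \textbf{137} (1996), 152--190.

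\end{thebibliography}
\end{document}
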